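# The optimal distortion exponent with two degrees of freedom, and near-tight bounds for all Rayleigh MIMO block-fading channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Laneman, Martinian, Wornell and Apostolopoulos asked how fast the mean squared error can decay with SNR when a Gaussian source is sent over two parallel slow-fading channels. We show that the optimal exponent is $\min\{2b,\sqrt{2pb},2p\}$, where $b$ is the bandwidth ratio and $p$ is the diversity order of each channel.

More generally, we characterize the optimal exponent for two parallel channels with arbitrary joint fading, and for isotropic MIMO channels of rank two. It is the limit of explicit linear programs, with an explicit error bound.

For every $L$-block $M\times N$ Rayleigh channel we prove a new converse that is tight within a factor $1+(M+N-1)/(MNL)$. Whenever there are at least two degrees of freedom, it shows that the informed-transmitter bound is unachievable on an interval of bandwidth ratios.

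## 1. The problem and previous results

A source $S\in\mathbb C^K$ with i.i.d. $\mathcal{CN}(0,1)$ entries is encoded as a matrix $X$ with $T\le bK$ columns and $\mathbb E\|X\|_F^2\le T$. The receiver knows the random matrix $H$ and observes
$$Y=\sqrt\rho\,HX+Z,$$
where $Z$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The transmitter knows only the law of $H$. Let $D^*(\rho)$ be the infimum of $K^{-1}\mathbb E\|S-\hat S\|^2$ over all block lengths and codes. The optimal distortion exponent is
$$\Delta^*(b)=\limsup_{\rho\to\infty}\,-\log_\rho D^*(\rho).$$
All our lower bounds also hold for the limit inferior.

In the *Rayleigh $(M,N,L)$ channel*, $H$ is block diagonal with $L$ independent $N\times M$ blocks of i.i.d. $\mathcal{CN}(0,1)$ entries. Our $b$ counts channel uses per block, so the bandwidth ratio of [3, 5] is $Lb$. Put
$$n=L\min(M,N),\qquad c_j=2\lceil j/L\rceil-1+|M-N|,\qquad d_k=c_1+\dots+c_k .$$
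Thus $n$ is the number of degrees of freedom, $c_n=M+N-1$ and $d_n=MNL$. Let $r$ be the piecewise linear function with $r(d_k)=n-k$ for $0\le k\le n$. It is the inverse of the diversity–multiplexing tradeoff [7].

Laneman et al. [1] introduced the exponent for two parallel channels and left its optimal value open. Their best schemes achieve $2pb/(p+b)$, their processing gain being $b/2$. Later work established the following.

* Caire and Narayanan [2] and Gündüz and Erkip [3] revealed $H$ to the transmitter and obtained
$$\Delta^*\le\Delta_{\rm IT}:=\sum_{j=1}^n\min(b,c_j).$$
* This bound is attained if $n=1$ [3], if $b\le c_1/n$ [2, 4, 5], or if $b\ge MNL$ [3, 4, 5].
* In the remaining range, the best lower bounds come from layered, hybrid and superposition schemes [2–5]. The simplest, progressive transmission [3], achieves the number $\Delta_{\rm LS}$ defined by $\int_0^{\Delta_{\rm LS}}dt/r(t)=b$.

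To our knowledge, no converse better than $\Delta_{\rm IT}$ was known, and $\Delta^*(b)$ was not known for any $n\ge2$ and any $b\in(c_1/n,\,MNL)$. The problem is recorded as open in [6].

## 2. Results

### 2.1 Two parallel channels

**Theorem 1.** Let $H=\mathrm{diag}(h_1,h_2)$, where the $h_i$ are independent, have finite moments of all orders, and satisfy $\Pr(|h_i|^2\le z)=z^{p+o(1)}$ as $z\to0$, with $p>0$. Then
$$\Delta^*(b)=\min\{2b,\ \sqrt{2pb},\ 2p\}.$$

For Rayleigh fading and $b=1$ the optimum is $\sqrt2$. The schemes of [1] give $1$, and the informed-transmitter bound is $2$.

### 2.2 Channels with two degrees of freedom

We consider two cases.

* **(P)** $H=\mathrm{diag}(h_1,h_2)$, and $\lambda_i=|h_i|^2$.
* **(M)** $H^*H=V\,\mathrm{diag}(\lambda_1,\lambda_2)V^*$ with $\lambda_1\ge\lambda_2$, where $V$ is a uniformly random $M\times2$ isometry independent of $(\lambda_1,\lambda_2)$.

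The joint law of $(\lambda_1,\lambda_2)$ is arbitrary and may depend on $\rho$. This includes correlated fading and the on-off channels of [1]. We assume that $\Pr(\max_i\lambda_i>\rho^\varepsilon)$ is *negligible* for every $\varepsilon>0$, meaning that it decays faster than every power of $\rho$.

Fix a positive integer $J$ and put $\ell_j=(j+2)/J$. Let $j_i$ be the least $j\in\{0,\dots,J-1\}$ with $\rho\lambda_i\le\rho^{\ell_j}$, or $J$ if there is none. The *state* $(j_1,j_2)$ lies in
$$\mathcal S=\{0,\dots,J\}^2\ \text{ in case (P)},\qquad \mathcal S=\{(j,k):0\le k\le j\le J\}\ \text{ in case (M)}.$$
We assume that the limits
$$\gamma(j,k)=\lim_{\rho\to\infty}-\log_\rho\Pr(j_1\le j,\ j_2\le k)\in[0,\infty]$$
exist, as they always do along a subsequence. Write $x_j=(1-\ell_j)^+$. In Theorem 1, $\gamma(j,k)=p(x_j+x_k)$. For Rayleigh MIMO with $\min(M,N)=2$ and $L=1$, $\gamma(j,k)=c_2x_j+c_1x_k$ [7].

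For $t\ge0$, the set $\mathcal S_t=\{(j,k)\in\mathcal S:\gamma(j,k)\le t\}$ is upward closed and contains $(J,J)$.

For $f:\mathcal S\to\mathbb R$ define, whenever both points lie in $\mathcal S$,
$$\alpha(j,k)=f(j,k)-f(j-1,k),\qquad \beta(j,k)=f(j,k)-f(j,k-1).$$
Call $f$ *admissible* if the following hold.

* **(A1)** $0\le\alpha,\beta\le b/J$.
* **(A2)** $\alpha(j,k)$ is nonincreasing in $k$. Equivalently, $\beta(j,k)$ is nonincreasing in $j$.
* **(A3)** In case (M), $\beta(j,k)\le\alpha(j,k-1)$ for $1\le k\le j$.
* **(A4)** In case (M), $\beta(j,k)\le\alpha(j,k)$ for $1\le k<j$.

For $1\le j\le J$, let $w_t(j)$ be the maximum of $0$ and the following numbers:

* all $\alpha(j,k)$ with $(j-1,k)\in\mathcal S_t$;
* in case (M), all $\beta(i,k)$ with $1\le k\le j\le i$ and $(i,k-1)\in\mathcal S_t$.

Define
$$R_t(f)=\sum_{j=1}^J\big(\alpha(j,0)-w_t(j)\big)+\sum_{k:\,(J,k-1)\notin\mathcal S_t}\beta(J,k),$$
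$$\Lambda_J=\max_{f\text{ admissible}}\ \min_{t\ge0}\ \{t+R_t(f)\}.$$
Only the finite values of $\gamma$ matter as values of $t$, and $R_t$ is concave and piecewise linear in $f$. So $\Lambda_J$ is the value of a linear program of size polynomial in $J$.

**Theorem 2.** In cases (P) and (M), for every $b>0$ and every $J$,
$$\Lambda_J-\frac1J\ \le\ \Delta^*(b)\ \le\ \Lambda_J+\frac{4b}J .$$
In particular, $\Delta^*=\lim_J\Lambda_J$. It is approached by codes whose block length does not depend on $\rho$.

Two-block channels with $\min(M,N)=1$ behave as in case (P), as noted at the end of Section 5. Theorem 2 therefore covers every Rayleigh channel with $n=2$.

### 2.3 Any number of degrees of freedom

**Theorem 3.** For the Rayleigh $(M,N,L)$ channel with $n\ge2$, put $b_k=\sum_{j=1}^k c_j/(n-j+1)$.

**(a)** We have $\Delta^*(b)\le\sum_{k=1}^n\min(b,b_k)$. This bound is strictly less than $\Delta_{\rm IT}$ for $c_1/n<b<b_n$.

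**(b)** For every $b$,
$$\Delta_{\rm LS}\le\Delta^*\le\Big(1+\frac{M+N-1}{MNL}\Big)\Delta_{\rm LS}.$$

**(c)** The bandwidth $b_{\rm full}=\inf\{b:\Delta^*(b)=MNL\}$ satisfies
$$\ln n-\tfrac12\ \le\ \frac{b_{\rm full}}{M+N-1}\ \le\ \ln n+\ln(1+\ln n)+2 .$$

The factor in (b) is less than $1+2/n$. So progressive transmission is asymptotically optimal as $n\to\infty$, uniformly in $b$. For $L$ parallel Rayleigh channels, (b) reads
$$L(1-e^{-b})\le\Delta^*\le(L+1)(1-e^{-b}),$$
whereas $\Delta_{\rm IT}=L\min(b,1)$. The earlier results give only $M+N-1\le b_{\rm full}\le MNL$.

**Corollary 4.** For every Rayleigh channel with $n=2$, we have $\Delta^*<\Delta_{\rm IT}$ throughout the previously open range $c_1/2<b<MNL$. For the $2\times2$ channel, $\Delta^*\le\min\{b+\frac12,(2b)^{2/3}\}$.

We do not obtain a closed form in case (M), or the exact exponent for $n\ge3$.

**Sources of the ideas.** Auxiliary noisy copies of the source were used in converses in [9, 10]. The sliding-window inequality in Section 7 comes from priority encoding and multilevel diversity coding [11, 12]. Our code uses the digit model of [13], and is related to permutation codes [14] and D-BLAST [15]. Diggavi and Tse [16] studied two nested messages on parallel fading channels. Lemma 7 extends the combination of time sharing and superposition in [5].

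## 3. A limiting information function

Suppose $H^*H=\sum_{i=1}^n\lambda_iv_iv_i^*$, where the orthonormal frame $V=(v_i)$ is independent of $(\lambda_i)$. This holds for all the channels above.

**Lemma 5.** Let $0\le\Delta\le\Delta^*$ be finite. There is a function $F(s,y)$, for $s\ge0$ and $y\in[0,\infty)^n$, with these properties.

* **(F1)** $F(s,\cdot)$ is nondecreasing, submodular and $b$-Lipschitz in each coordinate, and $F(s,0)=s$.
* **(F2)** If $\Pr(\rho\lambda_i\le\rho^{y_i}\text{ for all }i)\ge\rho^{-t+o(1)}$, then $F(s,y)=F(0,y)$ for $0\le s\le(\Delta-t)^+$.
* **(F3)** In case (M), for $0<\varepsilon\le y_1-y_2$,
$$2F(s,y_1,y_2)\ge F(s,y_1-\varepsilon,y_2)+F(s,y_1,y_2+\varepsilon).$$
Moreover, $F(s,\cdot)$ is nondecreasing in the direction $(1,-1)$ on $\{y_1\ge y_2\}$.

*Proof.* Take a sequence of codes with $\rho\to\infty$ and distortion $D\le\rho^{-\Delta+o(1)}$. For $\sigma\ge0$ and a matrix $Q\succeq0$, put
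$$\mathcal I(\sigma,Q)=I\big(S,X;\ \sqrt\sigma S+Z',\ Q^{1/2}X+Z''\big),$$
with independent standard noises. Let $\mathrm{mmse}(Q)$ be the least per-sample error in estimating $S$ from $Q^{1/2}X+Z''$.

By sufficiency, two observations with independent noises and parameters $z=(\sigma,Q)$ and $z'$ are equivalent to one observation with parameter $z+z'$. Hence $\mathcal I$ is nondecreasing and $\mathrm{mmse}$ is nonincreasing. Also, $\mathcal I(z+z')-\mathcal I(z)$ is the differential entropy of the second observation given the first, minus the entropy of its noise. This gives three facts:
$$\mathcal I(z+z')-\mathcal I(z)\ \text{ is nonincreasing in }z,\tag{1}$$
$$\mathcal I(\sigma,\kappa Q+Q')-\mathcal I(\sigma,Q+Q')\le T\,\mathrm{rank}(Q)\ln\kappa\qquad(\kappa\ge1),\tag{2}$$
$$\mathcal I(\sigma,Q)-\mathcal I(0,Q)\le K\ln\big(1+\sigma\,\mathrm{mmse}(Q)\big).\tag{3}$$
Fact (1) holds because conditioning reduces entropy. For (2), subtract $\sqrt{\kappa-1}$ times the $Q$-observation from the $(\kappa-1)Q$-observation. What remains is noise of variance $\kappa$ in each of the $T\,\mathrm{rank}(Q)$ relevant dimensions. In the same way, multiplying $\sigma$ by $\kappa$ adds at most $K\ln\kappa$. Fact (3) is the Gaussian maximum entropy bound.

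Put $Q_V(y)=\sum_i\rho^{y_i}v_iv_i^*$ and
$$F_\rho(s,y)=\frac{\mathbb E_V\,\mathcal I(\rho^s,Q_V(y))}{K\ln\rho}.$$
These functions are monotone, submodular by (1), and uniformly Lipschitz by (2). Since $\mathcal I(\sigma,0)=K\ln(1+\sigma)$ and $\mathcal I(0,I)\le T$, we have $F_\rho(s,0)\to s$. By Arzelà–Ascoli, a subsequence converges to a function $F$ satisfying (F1).

On the event in (F2) we have $\rho H^*H\preceq Q_V(y)$, and this event is independent of $V$. So $D\ge\rho^{-t+o(1)}\,\mathbb E_V\,\mathrm{mmse}(Q_V(y))$. Now (3) and Jensen's inequality give (F2).

For (F3), rotate the frame:
$$v_1'=v_1\cos\theta+v_2\sin\theta,\qquad v_2'=-v_1\sin\theta+v_2\cos\theta,\qquad \sin^2\theta=\rho^{y_2+\varepsilon-y_1}.$$
The frame $V'$ has the same law as $V$. Write
$$Q=Q_V(y),\quad Q'=Q_{V'}(y),\quad Q_-=Q_V(y_1-\varepsilon,y_2),\quad Q_+=Q_V(y_1,y_2+\varepsilon).$$
Clearly $Q_-\preceq Q$. From $v_1=v_1'\cos\theta-v_2'\sin\theta$ and $\rho^{y_2}v_2v_2^*\preceq Q'$ we get $Q_-\preceq3Q'$. From $v_2\sin\theta=v_1'-v_1\cos\theta$ we get $Q_+\preceq3(Q+Q')$. Suppressing $\sigma$, (1) gives
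$$\mathcal I(6Q)+\mathcal I(6Q')\ge\mathcal I(Q_-)+\mathcal I(6Q+6Q'-Q_-)\ge\mathcal I(Q_-)+\mathcal I(Q_+).$$
By (2), the factors $6$ disappear in the limit. This proves the inequality in (F3).

The Lipschitz function $F(s,\cdot)$ is differentiable almost everywhere. Letting $\varepsilon\to0$ shows that $\partial F/\partial y_1\ge\partial F/\partial y_2$ almost everywhere on $\{y_1>y_2\}$. Fubini's theorem and continuity give the last assertion. ∎

## 4. Theorem 2: the converse

Every admissible function satisfies
$$w_t(j)\le\alpha(j,0).\tag{4}$$
Indeed, $\alpha(j,k)\le\alpha(j,0)$. In case (M), for $k\le j\le i$, we also have $\beta(i,k)\le\beta(j,k)\le\alpha(j,k-1)\le\alpha(j,0)$. In particular, $R_t\ge0$.

Take $\Delta$ and $F$ as in Lemma 5. For every $s$, the function $(j,k)\mapsto F(s,\ell_j,\ell_k)$ is admissible. Property (F1) gives (A1) and (A2), and the two parts of (F3) give (A3) and (A4).

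Let $f(j,k)=F(0,\ell_j,\ell_k)$. Fix $t\in[0,\Delta]$ and let $g(j,k)=F(\Delta-t,\ell_j,\ell_k)$, with differences $\alpha_g,\beta_g$. By (F2) and the tail assumption, $g=f$ on $\mathcal S_t$.

The number $w_t(j)$ depends only on values on $\mathcal S_t$, so it is the same for $f$ and $g$. Applying (4) to $g$ gives $\alpha_g(j,0)\ge w_t(j)$. Also $\beta_g(J,k)\ge0$, and $\beta_g(J,k)=\beta(J,k)$ whenever $(J,k-1)\in\mathcal S_t$.

Sum along the path $(0,0)\to(J,0)\to(J,J)$ and use $g(J,J)=f(J,J)$:
$$g(0,0)-f(0,0)=\sum_j\big(\alpha(j,0)-\alpha_g(j,0)\big)+\sum_k\big(\beta(J,k)-\beta_g(J,k)\big)\le R_t(f).$$
By (F1), $g(0,0)\ge\Delta-t$ and $f(0,0)\le4b/J$. Hence $t+R_t(f)\ge\Delta-4b/J$. The same inequality is trivial for $t>\Delta$. Therefore $\Delta^*\le\Lambda_J+4b/J$. ∎

## 5. Theorem 2: achievability

Let $f_0$ attain $\Lambda_J$. Conditions (A2)–(A4) and $\alpha,\beta\ge0$ define a rational polyhedral cone. It contains the function $(j,k)\mapsto j$, for which (A4) is strict. So we can choose a large integer $T_0$ and an integer-valued $f$ in this cone such that:

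* $\alpha,\beta\le T_0$;
* (A4) is strict in case (M);
* $bf/(JT_0)$ is as close to $f_0$ as we wish.

In this section $\alpha$, $\beta$ and $w_t$ refer to $f$.

### 5.1 An array of repeated digits

A *frame* consists of cells $A(\tau,j)$ and $B(\tau,k)$, for time slots $1\le\tau\le T_0$ and depths $1\le j,k\le J$. Each cell holds one digit, according to these rules.

* The cells $A(\tau,j)$ with $\tau\le\alpha(j,0)$ and $B(\tau,k)$ with $\tau\le\beta(J,k)$ are *free*. They carry data.
* If $\beta(j,k)<\tau\le\beta(j-1,k)$, then $B(\tau,k)$ is a copy of $A(\tau',j)$, where $\tau'=\tau+\alpha(j,k)-\beta(j,k)$.
* All other cells are zero.

Since $\beta(j-1,k)-\beta(j,k)=\alpha(j,k-1)-\alpha(j,k)$, the cells $A(\tau',j)$ copied to depth $k$ are exactly those with
$$\alpha(j,k)<\tau'\le\alpha(j,k-1).\tag{5}$$

Section 5.2 will show that a receiver in state $(j_1,j_2)$ can do the following.

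* It can read $B(\tau,k)$ for $k\le j_2$.
* In case (P), it can read $A(\tau,j)$ for $j\le j_1$.
* In case (M), it can read $A(\tau,j)$ for $j\le j_1$ once it knows $B(\tau,1),\dots,B(\tau,j)$.

Call a free cell *$t$-safe* if it is $A(\tau,j)$ with $\tau>w_t(j)$, or $B(\tau,k)$ with $(J,k-1)\notin\mathcal S_t$. There are exactly $R_t(f)$ such cells, and these sets shrink as $t$ grows.

**Lemma 6.** In every state $(j_1,j_2)\in\mathcal S_t$, the receiver recovers all $t$-safe cells.

*Proof.* If $B(\tau,k)$ is safe then $k\le j_2$, because $\mathcal S_t$ is upward closed. So it can be read.

Let $A(\tau,j)$ be safe with $j>j_1$. Then $(j-1,j_2)\in\mathcal S_t$, so $\alpha(j,j_2)<\tau\le\alpha(j,0)$. By (5), the cell has a copy at some depth $k\le j_2$, which can be read.

It remains to treat $j\le j_1$ in case (M). Call $(\tau,j)$ *clear* if $j\le j_1$ and
$$\tau>\beta(j_1,k)\quad\text{for all }k\text{ with }j_2<k\le j .$$
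A safe cell with $j\le j_1$ is clear, because $(j_1,k-1)\in\mathcal S_t$ for these $k$. We show by downward induction on $\tau$ that every clear cell can be read.

Let $(\tau,j)$ be clear. It suffices to recover $B(\tau,k)$ for $j_2<k\le j$. Since $\tau>\beta(j_1,k)$, this cell is either zero or a copy of some $A(\tau',i)$ with $k<i\le j_1$. In the second case $\tau'>\tau$, because (A4) is strict.

We check that $(\tau',i)$ is clear. For $j_2<k'\le k$ we have $\tau'>\tau>\beta(j_1,k')$. For $k<k'\le i$, by (5), (A2) and (A3),
$$\tau'>\alpha(i,k)\ge\alpha(i,k'-1)\ge\beta(i,k')\ge\beta(j_1,k').$$
By induction $A(\tau',i)$ can be read, and this gives $B(\tau,k)$. ∎

### 5.2 Transmitting frames

Fix $\varepsilon>0$. In case (M) we first choose precoders. For $M\times2$ isometries $V$ and $U$, with first columns $v_1$ and $u_1$, let
$$\chi(V,U)=\min\{|v_1^*u_1|,\ \sigma_{\min}(V^*U)\}.$$
For uniformly random $U$, this is almost surely positive and its law does not depend on $V$. Choose $c\in(0,1)$ with $\Pr(\chi<2c)\le\varepsilon/2$.

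The function $\chi$ is 1-Lipschitz in $V$ for the operator norm. Apply the law of large numbers at each point of a finite $c$-net of the isometries $V$. We obtain $U_1,\dots,U_{n_0}$ such that, for every $V$, all but at most $\varepsilon n_0$ of them have $\chi\ge c$. Call those precoders *good*. The receiver knows which they are.

In case (P), take $n_0=c=1$ and $U_1=I$, which is always good.

Let $q=\rho^{1/(2J)}$ and $\eta=1/(16(1+1/c))$. Let $2^e$ be the largest power of two not exceeding $\eta q$. The digits are the Gaussian integers with real and imaginary parts in $\{0,\dots,2^e-1\}$. We send $n_0$ frames, one with each precoder $U$. In slot $\tau$ we transmit $U(A,B)^{\mathsf T}$, where
$$A=\sum_jA(\tau,j)q^{-j},\qquad B=\sum_kB(\tau,k)q^{-k}.$$
For large $\rho$ we have $|A|,|B|\le1/4$, so the power constraint holds.

In case (M), for good $U$, the triangular factor in the QR decomposition of $HU$ satisfies
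$$r_{11}\ge c\sqrt{\lambda_1},\qquad |r_{12}|\le\sqrt{\lambda_1},\qquad r_{22}\ge\sigma_{\min}(HU)\ge c\sqrt{\lambda_2}.$$
So the receiver observes $A+\xi B$ and $B$, where $\xi$ is known and $|\xi|\le1/c$. The Gaussian noises have variances at most $1/(c^2\rho\lambda_1)$ and $1/(c^2\rho\lambda_2)$. In case (P) the same holds with $\xi=0$.

If $1\le j\le j_i$, then $\rho\lambda_i>\rho^{\ell_{j-1}}=q^{2j+2}$. Except with negligible probability, the noise in observation $i$ is therefore smaller than $q^{-j}/4$. The digits of depth greater than $j$ contribute at most $4\eta(1+|\xi|)q^{-j}\le q^{-j}/4$. Subtracting known digits and rounding, one depth at a time, gives the reading rules of Section 5.1.

### 5.3 Loading the source

Put $T=n_0T_0$, $K=\lceil T/b\rceil$ and $n_1=\lceil(1-\varepsilon)n_0\rceil$. Clip the real and imaginary parts of each sample to $[-\ln\rho,\ln\rho]$, rescale to $[0,1]$, and expand in base $2^e$. Clipping has negligible effect. The first $i$ complex digits determine the clipped sample with squared error $\rho^{-i/J+o(1)}$.

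List the first digits of all $K$ samples, then the second digits, and so on. Order the free cells so that every safe set is an initial segment. Give successive groups of $n_1$ digits to successive free cells. Encode each group by an $[n_0,n_1]$ Reed–Solomon code over the field of order $4^e$, and put one code symbol in that cell of each frame.

Consider a state with $t=\gamma(j_1,j_2)<\infty$. At least $n_1$ frames are good, so Lemma 6 recovers the first $n_1R_t(f)$ digits of the list. This number is at least $KJ(R_t(f_0)-\varepsilon')$, where $\varepsilon'$ can be made arbitrarily small by the choice of $f$, $T_0$ and $\varepsilon$.

The state has probability at most $\rho^{-t+o(1)}$. Its contribution to the distortion is therefore at most
$$\rho^{-t-R_t(f_0)+\varepsilon'+1/J+o(1)}\le\rho^{-\Lambda_J+1/J+\varepsilon'+o(1)}.$$
There are finitely many states. Those with $\gamma=\infty$, and the large-noise events, contribute negligibly. Hence $\Delta^*\ge\Lambda_J-1/J$. ∎

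*Two-block Rayleigh channels with $\min(M,N)=1$.* Let $\lambda_i$ be the squared norm of block $i$. The converse for case (P) applies unchanged. If $M=1$, matched filtering reduces the channel to case (P). If $M\ge2$, send each frame of the (P) scheme along the beam $u_1$ of its precoder, in both blocks. At most $2\varepsilon n_0$ frames are bad, and the rest of the proof is the same. So Theorem 1 also holds for these channels, with $p=\max(M,N)$.

## 6. Proof of Theorem 1

In case (P) the linear program is a transport problem. Define $\mu$ on $\mathcal S$ by
$$f(J,J)-f(j,k)=\sum_{j'\ge j,\ k'\ge k}\mu(j',k').$$
Then $\mu(J,J)=0$, $\alpha(j,k)=\sum_{k'\ge k}\mu(j-1,k')$, and symmetrically for $\beta$. So $f$ is admissible exactly when $\mu\ge0$ and each row and column with index less than $J$ has sum at most $b/J$. Moreover,
$$R_t(f)=\sum_{\gamma(j,k)>t}\mu(j,k).\tag{6}$$

**Upper bound.** We prove a slightly more general statement for later use. Suppose that, for some $\theta,C>0$,
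$$\gamma(j,k)^\theta\le C^\theta(x_j^\theta+x_k^\theta).$$
For an optimal $f$ we have $R_t\ge(\Lambda_J-t)^+$. Using (6) and $x_J=0$,
$$\frac{\Lambda_J^{1+\theta}}{1+\theta}\le\int_0^\infty\theta t^{\theta-1}R_t\,dt=\sum_{\mathcal S}\mu\gamma^\theta\le\frac{2bC^\theta}{J}\sum_{j<J}x_j^\theta\le\frac{2bC^\theta}{1+\theta}.\tag{7}$$
Taking $\theta=1$ and $C=p$ gives $\Lambda_J\le\sqrt{2pb}$. Also $\Lambda_J\le R_0\le2b$, and $\Lambda_J\le2p$ because $R_{2p}=0$.

**Lower bound.** Let $\Delta$ be the claimed value. It suffices to find a measure $\nu$ on $[0,1]^2\setminus\{0\}$ whose two marginals have density at most $b$ on $(0,1]$, and such that
$$\nu\{(x,x'):p(x+x')>t\}\ge\Delta-t\qquad(t\ge0).\tag{8}$$
To see this, send a coordinate in $(1-(j+1)/J,\,1-j/J]$ to the index $j$, and send $0$ to $J$. The image of $\nu$ is a feasible $\mu$. A coordinate $x$ sent to $j$ has $x_j\ge x-2/J$, so (6) gives $\Lambda_J\ge\Delta-4p/J$.

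If $b\le p/2$, put density $b$ on each of the two axes. The left side of (8) is then $2b(1-t/p)^+\ge2b-t$.

If $p/2<b<2p$, put $\delta=\sqrt{2b/p}$ and $a=\delta-1\in(0,1)$. Give $z\in(0,\delta)$ Lebesgue measure, and map it to a pair with sum $z$ by mixing two rules.

* With weight $a^2$, use $(z/\delta,\ az/\delta)$.
* With weight $1-a^2$, use $(z,0)$ if $z\le1$, and use $(1-(1-a)u,\ u)$ if $z=1+au$ with $0<u<1$.

Add the densities of the two coordinates on $(0,1)$. The first rule gives $\delta+(\delta/a)\mathbf 1_{(0,a)}$. The second gives $\delta+\frac a{1-a}\mathbf 1_{(a,1)}$. Their mixture is
$$\delta+a\delta\,\mathbf 1_{(0,a)}+a(1+a)\,\mathbf 1_{(a,1)}=\delta^2 .$$
Now symmetrize in the two coordinates and multiply by $p$. Each marginal has density $p\delta^2/2=b$. The left side of (8) equals $(p\delta-t)^+$, and $p\delta=\sqrt{2pb}$.

The case $b\ge2p$ follows because $\Delta^*$ is nondecreasing in $b$. ∎

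## 7. Proofs of Theorem 3 and Corollary 4

### 7.1 Part (a)

Put the nonzero eigenvalues of each block in uniformly random order. Their joint density within a block is proportional to
$$\prod_i\lambda_i^{|M-N|}e^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2,$$
and they are independent of the eigenvectors [7]. Integrating, the probability that $k$ specified eigenvalues are at most $1/\rho$ and the others lie in $[1/2,1]$ is at least a constant times $\rho^{-k(k+|M-N|)}$.

Index all $n$ eigenvalues by $\mathbb Z/n\mathbb Z$, with index $j$ belonging to block $j\bmod L$. Every cyclic interval is spread as evenly as possible among the blocks. So a cyclic interval $W$ of length $i$, with indicator vector $y=\mathbf 1_W$, satisfies the hypothesis of (F2) with $t=d_{n-i}$.

Take $\Delta$ and $F$ from Lemma 5, and put $s_i=(\Delta-d_{n-i})^+$. For $i=0$, (F1) and (F2) give $s_0=0$, that is, $\Delta\le d_n$.

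Let $\phi_s(i)$ be the average of $F(s,\mathbf 1_W)-s$ over cyclic intervals of length $i$. Submodularity, applied to an interval and its shift by one, gives
$$2\phi_s(i)\ge\phi_s(i-1)+\phi_s(i+1)\qquad(0<i<n).$$
Since $\phi_s(0)=0$, the ratio $\phi_s(i)/i$ is nonincreasing. By (F2), $\phi_s(i)=\phi_0(i)-s$ for $s\le s_i$.

Put $e_i=\phi_{s_{i-1}}(i)/i$ and $e_{n+1}=0$. Then
$$e_i=\frac{s_i-s_{i-1}}i+\frac{\phi_{s_i}(i)}i\ge\frac{s_i-s_{i-1}}i+e_{i+1}.$$
By (F1), $e_1\le b$. Summing gives
$$\int_0^\Delta\frac{dt}{\lceil r(t)\rceil}=\sum_{i=1}^n\frac{s_i-s_{i-1}}i\le b.\tag{9}$$
The integral equals $b_k$ at $\Delta=d_k$, and its inverse function has slope $n-k$ on $(b_k,b_{k+1})$. So $\Delta\le\overline\Delta:=\sum_k\min(b,b_k)$.

For strictness, write $\Delta_{\rm IT}=\min_{0\le k\le n}\{d_k+(n-k)b\}$. For $0<k<n$, concavity gives
$$\overline\Delta\le d_k+(n-k)(b-b_k)<d_k+(n-k)b.$$
Finally, $\overline\Delta<nb$ when $b>b_1=c_1/n$, and $\overline\Delta<d_n$ when $b<b_n$. ∎

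### 7.2 A layering lemma

We use the standard coding theorem for superposed Gaussian codebooks with successive decoding, and two further known results.

* The Gaussian source is successively refinable [8]. As $K\to\infty$, an initial set of layers of total rate $R$ nats per sample gives distortion $e^{-R}$.
* Let $y_i$ be $\log_\rho(\rho\lambda_i/(ML))$ clipped to $[0,1]$. Then $\Pr(\sum_iy_i<r(t))\le\rho^{-t+o(1)}$ for $0\le t\le d_n$ [7].

**Lemma 7.** Let $\Delta\le d_n$, let $\omega\ge0$ be measurable on $[0,\Delta)\times(0,1]$, and put $\Omega_t(y)=\int_t^\Delta\omega(u,y)\,du$. Suppose that:

1. each $\Omega_t$ is nonincreasing in $y$, and $\Omega_0\le b$;
2. $\sum_{i=1}^n\int_0^{y_i}\omega(t,y)\,dy\ge1$ whenever $y_1,\dots,y_n\in[0,1]$ and $\sum_iy_i\ge r(t)$.

Then $\Delta^*(b)\ge\Delta$.

*Proof.* Let $\delta=\Delta/J$ and $t_j=\Delta-j\delta$. For $\tau\in(0,b)$, let $z_j(\tau)$ be the length of the interval $\{y:\Omega_{t_j}(y)>\tau\}$. Then $0=z_0\le\dots\le z_J\le1$, and each $z_j$ is monotone in $\tau$.

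Superpose $J$ Gaussian codewords. At time $\tau K$, give layer $j$ power $(\rho^{-z_{j-1}(\tau)}-\rho^{-z_j(\tau)})/(ML)$ on each input coordinate. As $K\to\infty$, successive decoding supports for layer $j$ a rate per source sample of at least
$$\int_0^b\sum_i\ln\frac{1+\rho^{1-z_{j-1}}\lambda_i/(ML)}{1+\rho^{1-z_j}\lambda_i/(ML)}\,d\tau\ \ge\ \ln\rho\,\sum_i\int_0^b\big|[z_{j-1},z_j]\cap[0,y_i]\big|\,d\tau-bn\ln2 .$$
By Fubini's theorem, the sum on the right equals $\sum_i\int_0^{y_i}(\Omega_{t_j}-\Omega_{t_{j-1}})\,dy$. By condition 2, this is at least $\delta$ when $\sum_iy_i\ge r(t_j)$.

Let each layer carry a source refinement of rate $R=\delta\ln\rho-bn\ln2-1$. The receiver uses layers $1,\dots,j$ when $\sum_iy_i\ge r(t_j)$. Letting $K\to\infty$ at fixed $\rho$,
$$D^*\le e^{-JR}+\sum_{j=1}^J\rho^{-t_j+o(1)}e^{-(j-1)R}=\rho^{-\Delta+\delta+o(1)}.$$
Now let $J\to\infty$. ∎

### 7.3 Part (b)

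The lower bound is from [3]. It is also Lemma 7 with $\omega(t,y)=1/r(t)$.

For the upper bound, put $\varepsilon=c_n/d_n$. We may assume $(1+\varepsilon)\Delta_{\rm LS}<d_n$. All slopes of $r$ are at most $-1/c_n$. So for $t\le\Delta_{\rm LS}$,
$$(1+\varepsilon)r(t)\ge r((1+\varepsilon)t)+\frac{\varepsilon t}{c_n}+\frac{\varepsilon(d_n-t)}{c_n}=r((1+\varepsilon)t)+1 .$$
Consequently
$$\int_0^{(1+\varepsilon)\Delta_{\rm LS}}\frac{dt}{\lceil r(t)\rceil}\ge\int_0^{\Delta_{\rm LS}}\frac{(1+\varepsilon)\,dt}{r((1+\varepsilon)t)+1}\ge\int_0^{\Delta_{\rm LS}}\frac{dt}{r(t)}=b .$$
Comparison with (9) proves (b). ∎

### 7.4 Part (c)

By (a), $b_{\rm full}\ge b_n$. Also
$$b_n=\sum_{i=1}^n\frac{c_n-2\lfloor(i-1)/L\rfloor}{i}\ge c_n\sum_{i=1}^n\frac1i-\frac{2(n-L)}L\ge c_n\Big(\ln n-\frac12\Big),$$
because $2(n-L)/L\le c_n$ and $\sum_{i\le n}1/i\ge\ln n+\frac12$.

For the upper bound, take $\Delta=d_n$, $\eta=1/(1+\ln n)$ and
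$$\omega(t,y)=\frac{\mathbf 1\{\eta r(t)/n\le y\le r(t)\}}{(1-\eta)\,r(t)} .$$
If $\sum_iy_i\ge r$, then $\sum_i(\min(y_i,r)-\eta r/n)\ge(1-\eta)r$. So condition 2 of Lemma 7 holds.

Let $\kappa(z)=c_{n+1-\lceil z\rceil}$ be the absolute slope of $r^{-1}$ at $z\in(0,n]$, and put $\kappa(z)=0$ for $z>n$. Substituting $r(u)=yv$ gives
$$\Omega_t(y)=\frac1{1-\eta}\int_1^{n/\eta}\kappa(yv)\,\mathbf 1\{yv\le r(t)\}\,\frac{dv}v .$$
This is nonincreasing in $y$, because $\kappa$ is nonincreasing. It is at most
$$\frac{c_n\ln(n/\eta)}{1-\eta}\le c_n\big(\ln n+\ln(1+\ln n)+2\big).$$
Lemma 7 now proves (c). ∎

### 7.5 Corollary 4

For $L=2$, the claim follows from Theorem 1 with $p=\max(M,N)$.

For $L=1$, order the two eigenvalues at random. Given a code, fix a value of the eigenvector frame $V$ for which the conditional distortion is at most the average. Then $V^*X$ is a code for a channel of type (P) with
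$$\gamma(j,k)=c_1\max(x_j,x_k)+c_2\min(x_j,x_k).$$
Define $\theta\in(0,1)$ by $(1+c_2/c_1)^\theta=2$. For $x\ge x'\ge0$,
$$(c_1x+c_2x')^\theta\le c_1^\theta(x^\theta+x'^\theta).$$
Indeed, on each segment where the left side is constant, the right side is concave, and equality holds at the two ends $x'=0$ and $x'=x$.

By (7) and Theorem 2, $(\Delta^*)^{1+\theta}\le2bc_1^\theta$. Hence $\Delta^*<c_1+c_2$ whenever $b<c_1+c_2=MN$. This gives strictness for $c_2\le b<MN$, where $\Delta_{\rm IT}=c_1+c_2$. Theorem 3(a) covers $c_1/2<b<c_2$.

For the $2\times2$ channel we have $c_1=1$, $c_2=3$ and $\theta=1/2$, which gives $\Delta^*\le(2b)^{2/3}$. Theorem 3(a) gives $\Delta^*\le b+\frac12$. ∎

## References

1. J. N. Laneman, E. Martinian, G. W. Wornell, J. G. Apostolopoulos, "Source-channel diversity for parallel channels," *IEEE Trans. Inf. Theory*, 2005. arXiv:cs/0412113.
2. G. Caire, K. Narayanan, "On the distortion SNR exponent of hybrid digital-analog space-time coding," *IEEE Trans. Inf. Theory*, 2007.
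3. D. Gündüz, E. Erkip, "Joint source-channel codes for MIMO block-fading channels," *IEEE Trans. Inf. Theory*, 2008. arXiv:0711.1161.
4. D. Gündüz, E. Erkip, "Distortion exponent of parallel fading channels," *Proc. IEEE ISIT*, 2006.
5. K. Bhattad, K. Narayanan, G. Caire, "On the distortion SNR exponent of some layered transmission schemes," *IEEE Trans. Inf. Theory*, 2008. arXiv:cs/0703035.
6. I. Estella Aguerri, D. Gündüz, "Distortion exponent in MIMO fading channels with time-varying source side information," *IEEE Trans. Inf. Theory*, 2016. arXiv:1409.0494.
7. L. Zheng, D. Tse, "Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, 2003.
8. W. Equitz, T. Cover, "Successive refinement of information," *IEEE Trans. Inf. Theory*, 1991.
9. L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, 1980.
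10. Z. Reznic, M. Feder, R. Zamir, "Distortion bounds for broadcasting with bandwidth expansion," *IEEE Trans. Inf. Theory*, 2006.
11. A. Albanese, J. Blömer, J. Edmonds, M. Luby, M. Sudan, "Priority encoding transmission," *IEEE Trans. Inf. Theory*, 1996.
12. J. Jiang, N. Marukala, T. Liu, "Symmetrical multilevel diversity coding and subset entropy inequalities," *IEEE Trans. Inf. Theory*, 2014.
13. A. S. Avestimehr, S. Diggavi, D. Tse, "Wireless network information flow: a deterministic approach," *IEEE Trans. Inf. Theory*, 2011.
14. S. Tavildar, P. Viswanath, "Approximately universal codes over slow-fading channels," *IEEE Trans. Inf. Theory*, 2006. arXiv:cs/0512017.
15. G. J. Foschini, "Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas," *Bell Labs Tech. J.*, 1996.
16. S. Diggavi, D. Tse, "On opportunistic codes and broadcast codes with degraded message sets," *Proc. IEEE ITW*, 2006.
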